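\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\C}{\mathcal{C}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator*{\argmax}{argmax}

\title{A Short Proof of the Optimal Guarantee for Assortment\\ Optimization in Sequential Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Matching platforms must decide which suppliers to show to each customer, knowing that a match needs the consent of both. Torrico, Carvalho and Lodi showed that this problem admits a $(1-1/e)$-approximation under general choice models. Their proof discretizes a continuous greedy process, reaches $1-1/e-o(1)$ given exact marginal values, and refers to the matroid literature for sampling and for the exact constant. We give a short, self-contained proof of the full statement. First, we update one customer at a time, so that the gain of each step is given by an identity. Second, we slightly discount the customer--supplier pairs that have already been used. The classical recurrence of the greedy algorithm then follows in three inequalities, and its margin over $1-1/e$ pays for all errors. The same argument handles approximate assortment oracles.
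\end{abstract}

\section{Introduction}

On a platform for freelance work or lodging, customers send requests and suppliers decide which one to accept. If everybody is shown the same attractive suppliers, most requests are wasted. \citet{ashlagi} modeled the resulting design question as a two-sided assortment problem, and \citet{torrico} determined its approximability under general preferences: the best factor is $1-1/e$. The goal of this work is to prove their guarantee, with the exact constant and with sampled marginal values, by one elementary argument.

\subsection{Problem Formulation}

We use the model of \citet{torrico}. There is a set $\C=\{1,\ldots,n\}$ of customers and a set $\S$ of $m$ suppliers.

\paragraph{Choice Preferences.} When shown an assortment $S\subseteq\S$, customer $i$ selects supplier $j$ with probability $\phi_i(j,S)$, which is zero for $j\notin S$, and leaves with the remaining probability. A supplier $j$ who has been selected by the set $C\subseteq\C$, called her \emph{backlog}, accepts one of its members with probability $f_j(C)$. The function $f_j$ is her \emph{demand function}, and $f_j(\emptyset)=0$.

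\paragraph{Matching Process.} The platform shows each customer $i$ an assortment $S_i$ from a nonempty feasible family $\I_i\subseteq 2^{\S}$. The customers choose independently, which determines a random backlog $C_j$ for each supplier $j$. The suppliers then respond, and the platform earns $r_j\ge0$ if $j$ accepts someone.

\paragraph{Optimization Problem.} The platform wants to attain
\begin{equation}\label{eq:problem}
\OPT=\max\Big\{\sum_{j\in\S}r_j\,\EE[f_j(C_j)]:\ S_i\in\I_i\text{ for all }i\in\C\Big\}.
\end{equation}
We fix an optimal profile $(S_1^\star,\ldots,S_n^\star)$.

\paragraph{Notation.} We write $C+i=C\cup\{i\}$, $C-i=C\setminus\{i\}$ and $x^+=\max\{x,0\}$. Matrices in $[0,1]^{\C\times\S}$ have one row per customer. Their order $\le$ and maximum $\vee$ are entrywise.

\subsubsection*{Assumptions}
The two assumptions are those of \citet{torrico}.

\begin{assumption}[Oracle]\label{a:oracle}
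Given a customer $i$ and weights $\theta_j\ge0$, a maximizer of $\sum_{j}\theta_j\phi_i(j,S)$ over $S\in\I_i$ can be found in polynomial time.
\end{assumption}

\begin{assumption}[Monotone Submodular Demand]\label{a:submod}
For all $i$ and $j$, the difference $f_j(C+i)-f_j(C-i)$ is nonnegative and does not increase when $C$ is enlarged.
\end{assumption}

As in their work, an algorithm may evaluate $\phi_i$ and $f_j$ and flip biased coins.

\subsection{Our Contributions and Results}

We give a new proof of the main theorem of \citet{torrico}, with a small explicit margin.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{a:oracle} and~\ref{a:submod}, Algorithm~\ref{alg:main} runs in polynomial time and returns a random feasible profile whose expected revenue is at least
\[
\Big(1-\frac1e+\frac{1}{1200\,nm}\Big)\OPT.
\]
\end{theorem}

The constant $1-1/e$ is the best possible; Appendix~\ref{app:hardness} recalls why. The proof of Theorem~\ref{thm:main} is Section~\ref{sec:main}, which relies on no earlier result. It has no continuous-time process, no second-order estimate of the objective, no tail bound and no separate stage for removing an $o(1)$ term. Table~\ref{tab:compare} compares it with the original. In Section~\ref{sec:extensions}, we extend it to approximate oracles.

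\begin{table}[htbp]
\centering\small
\caption{The main steps of the two proofs.}\label{tab:compare}
\begin{tabular}{p{2.7cm}p{6.7cm}p{4.6cm}}
\toprule
Step & \citet{torrico} & This work\\
\midrule
Gain of an update & Estimated through the event that exactly one customer is added, losing a factor $1-n\delta$ for step size $\delta$ & An identity, Lemma~\ref{lem:basic}(a)\\[2pt]
Sampling & Referred to Lemma~3.2 of \citet{calinescu} & A variance bound\\[2pt]
Exact constant & Referred to Appendix~A of \citet{calinescu} & Given by the recurrence~\eqref{eq:recurrence}\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

\citet{ashlagi} obtained a constant factor for homogeneous multinomial-logit customers and uniform suppliers. \citet{torrico} treated the general model by adapting the continuous greedy algorithm \citep{vondrak,calinescu}. We take from them the multilinear form of the objective, the use of marginal values as weights for the oracle, and the independent sampling of assortments. Online and adaptive versions of the problem are studied by \citet{aouad} and \citet{elhousni}.

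The closest algorithm to ours is \textsc{TabularGreedy} of \citet{golovin}. With customers as its positions and assortments as its items, it is our method without the discount. They prove the factor $1-(1-1/T)^T-\binom n2/T$ for $T$ rounds, which stays below $1-1/e$ for $n\ge2$. The device of updating sequentially and comparing with the point reached at the \emph{end} of a round comes from \citet{badanidiyuru}; see also \citet{sun}. It yields $1-1/e-\varepsilon$.

Other routes to $1-1/e-\varepsilon$ for matroid constraints are non-oblivious local search \citep{filmus,buchbinder} and the recent Poisson process of \citet{ganz}, which also avoids discretization error but starts at a time $\varepsilon>0$. \citet{filmus} remove the $\varepsilon$ by guessing an element of the optimum. Here such an element would be one of exponentially many assortments.

Finally, the idea that coordinates which have already been raised provide enough slack for the exact constant is due to \citet{vondrak} and \citet[Appendix~A]{calinescu}. There it enters as a refinement of the $1-1/e-o(1)$ analysis. Our contribution is a discount rule that builds this slack into the round-robin recurrence. The rule measures each choice probability against its own maximum, so it also works when these probabilities are arbitrarily small.

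\subsection{Our Algorithmic Approach}

We build each customer's distribution over assortments in $T$ rounds, adding mass $\delta=1/T$ per round. Let $D_t$ be the gap to $\OPT$ after round $t$. If the customers take turns and act greedily on exact marginal values, a round gains at least $\delta D_t$. This gives $D_T\le(1+\delta)^{-T}\OPT$, and $(1+\delta)^{-T}$ is slightly \emph{above} $1/e$.

Now suppose a customer--supplier pair has collected a $\delta$ fraction of its largest possible choice probability. Then at most a $1-\delta$ fraction of its probability in the optimum is still missing, so we may discount its weight by $1-\delta$. This changes the factor to $(1-\delta)^T$, which is \emph{below} $1/e$ by order $\delta$. The pairs that are not yet discounted cause a total error of order $nm\delta^2$, and so does sampling. Hence $T$ of order $nm$ suffices.

\section{The Optimal Guarantee for General Instances}\label{sec:main}

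For $\z\in[0,1]^{\C\times\S}$, let $C\sim\z_j$ be the random set that contains each customer $i$ independently with probability $z_{ij}$. Define
\begin{gather*}
F(\z)=\sum_{j}r_j\,\EE_{C\sim\z_j}[f_j(C)],\qquad
g_{ij}(\z)=r_j\,\EE_{C\sim\z_j}[f_j(C+i)-f_j(C-i)],\\
p_{ij}=\max_{S\in\I_i}\phi_i(j,S).
\end{gather*}
One oracle call, with weight $1$ on $j$ and $0$ elsewhere, computes $p_{ij}$.

Suppose the customers are shown independent random assortments, and $z_{ij}$ is the overall probability that $i$ selects $j$. Then the backlog of $j$ is distributed as $C\sim\z_j$, so the expected revenue is $F(\z)$. In particular, $\OPT=F(\z^\star)$ for $z^\star_{ij}=\phi_i(j,S_i^\star)$.

\begin{lemma}\label{lem:basic}
Let $\z,\z'\in[0,1]^{\C\times\S}$.
\begin{itemize}
\item[(a)] If $\z$ and $\z'$ differ only in row $i$, then $F(\z')-F(\z)=\sum_j g_{ij}(\z)(z'_{ij}-z_{ij})$.
\item[(b)] If $\z\le\z'$, then $g_{ij}(\z)\ge g_{ij}(\z')\ge0$.
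\item[(c)] $F(\z')-F(\z)\le\sum_{i,j}g_{ij}(\z)(z'_{ij}-z_{ij})^+$.
\item[(d)] For every $C\subseteq\C$, we have $0\le p_{ij}\,r_j[f_j(C+i)-f_j(C-i)]\le\OPT$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Given $C-i$, whose law does not depend on row $i$, the mean of $f_j(C)$ is $f_j(C-i)+z_{ij}[f_j(C+i)-f_j(C-i)]$.

(b) Couple $C\sim\z_j$ and $C'\sim\z'_j$ so that $C\subseteq C'$, and apply Assumption~\ref{a:submod}.

(c) By (a) and (b), $F$ is nondecreasing, so $F(\z')\le F(\z\vee\z')$. Move from $\z$ to $\z\vee\z'$ one row at a time, applying (a) and (b) to each move.

(d) The bracket lies in $[0,f_j(\{i\})]$. A feasible profile that shows $i$ an assortment attaining $p_{ij}$ earns at least $p_{ij}r_jf_j(\{i\})$ from supplier $j$ alone.
\end{proof}

\begin{algorithm}[htbp]
\caption{Discounted Round-robin Greedy}\label{alg:main}
\begin{algorithmic}[1]
\State Set $T=20nm$, $\delta=1/T$ and $\z=\mathbf 0$. Compute all $p_{ij}$.
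\For{$t=1,\ldots,T$}
\For{$i=1,\ldots,n$}
\State For each $j$, let $\hat g^t_{ij}$ be the mean of $r_j[f_j(C+i)-f_j(C-i)]$ over $T^4$ fresh samples $C\sim\z_j$.
\State For each $j$, set $\lambda^t_{ij}=1$ if $z_{ij}<\delta p_{ij}$, and $\lambda^t_{ij}=1-\delta$ otherwise.
\State Find $S_i^t\in\argmax_{S\in\I_i}\sum_j\lambda^t_{ij}\,\hat g^t_{ij}\,\phi_i(j,S)$.
\State For each $j$, increase $z_{ij}$ by $\delta\,\phi_i(j,S_i^t)$.
\EndFor
\EndFor
\State Independently for each $i$, show $S_i^t$ for a uniformly random $t\in\{1,\ldots,T\}$.
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The matrix $\z$ only grows and stays in $[0,1]^{\C\times\S}$, and the weights sent to the oracle are nonnegative. There are $O(n^2m)$ oracle calls and $O(n^6m^6)$ samples, so the running time is polynomial.

Let $\z^t$ be the matrix after round $t$, and let $D_t=\OPT-F(\z^t)$, so that $D_0=\OPT$. Conditional on the $T$ rounds, the last line of the algorithm makes $i$ select $j$ with probability $z^T_{ij}$, independently across customers. The expected revenue is therefore $\EE[F(\z^T)]=\OPT-\EE[D_T]$.

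Write $y^t_{ij}=\phi_i(j,S_i^t)$, and let $g^t_{ij}$ be the value of $g_{ij}(\z)$ when $i$ takes her turn in round $t$. By Lemma~\ref{lem:basic}(a), the gain of round $t$ is exactly
\begin{equation}\label{eq:gain}
D_{t-1}-D_t=\delta\sum_{i,j}g^t_{ij}y^t_{ij}.
\end{equation}
Call $(i,j)$ \emph{new} in round $t$ if $\lambda^t_{ij}=1$. Let $b_t\ge0$ be the part of~\eqref{eq:gain} contributed by the new pairs, and let $\varepsilon_t=\sum_{i,j}p_{ij}|\hat g^t_{ij}-g^t_{ij}|$ be the sampling error.

\paragraph{One round.} We have
\begin{equation}\label{eq:chain}
D_t\ \le\ \sum_{i,j}g_{ij}(\z^t)(z^\star_{ij}-z^t_{ij})^+
\ \le\ \sum_{i,j}\lambda^t_{ij}g^t_{ij}z^\star_{ij}
\ \le\ \sum_{i,j}\lambda^t_{ij}g^t_{ij}y^t_{ij}+\varepsilon_t.
\end{equation}
The first inequality is Lemma~\ref{lem:basic}(c). For the second, $g_{ij}(\z^t)\le g^t_{ij}$ by Lemma~\ref{lem:basic}(b), and $(z^\star_{ij}-z^t_{ij})^+\le\lambda^t_{ij}z^\star_{ij}$ because a pair that is not new has $z^t_{ij}\ge\delta p_{ij}\ge\delta z^\star_{ij}$. For the third, the choice of $S_i^t$ gives $\sum_{i,j}\lambda^t_{ij}\hat g^t_{ij}(z^\star_{ij}-y^t_{ij})\le0$. Replacing $\hat g$ by $g$ changes this sum by at most $\varepsilon_t$, since $z^\star_{ij},y^t_{ij}\in[0,p_{ij}]$.

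Multiply~\eqref{eq:chain} by $\delta$. By~\eqref{eq:gain} and the definition of $\lambda$, the result reads $\delta D_t\le(1-\delta)(D_{t-1}-D_t)+\delta b_t+\delta\varepsilon_t$, that is,
\begin{equation}\label{eq:recurrence}
D_t\le(1-\delta)D_{t-1}+\delta(b_t+\varepsilon_t).
\end{equation}

\paragraph{The two errors.} A pair is new only while $z_{ij}<\delta p_{ij}$, and one round adds at most $\delta p_{ij}$ to $z_{ij}$. So $z_{ij}$ grows by at most $2\delta p_{ij}$ in total over the rounds in which the pair is new. Since $p_{ij}g^t_{ij}\le\OPT$ by Lemma~\ref{lem:basic}(d), the pair contributes at most $2\delta\OPT$ to $\sum_tb_t$. Hence $\sum_tb_t\le2nm\delta\OPT$.

Conditional on the past, $p_{ij}\hat g^t_{ij}$ is the average of $T^4$ independent variables with mean $p_{ij}g^t_{ij}$, and these lie in $[0,\OPT]$ by Lemma~\ref{lem:basic}(d). Its standard deviation, and thus its mean absolute error, is at most $\delta^2\OPT$. Hence $\sum_t\EE[\varepsilon_t]\le nm\delta\OPT$.

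\paragraph{All rounds.} Iterating~\eqref{eq:recurrence} and taking expectations gives
\[
\EE[D_T]\le\big((1-\delta)^T+3nm\delta^2\big)\OPT.
\]
Here $3nm\delta^2=3\delta/20$. Moreover, as $\ln(1-\delta)\le-\delta-\delta^2/2$ and $\delta\le1/20$,
\[
(1-\delta)^T\le e^{-1-\delta/2}\le\frac{1}{e(1+\delta/2)}=\frac1e-\frac{\delta}{e(2+\delta)}\le\frac1e-\frac\delta6.
\]
Thus $\EE[D_T]\le(1/e-\delta/60)\OPT$, and $\delta/60=1/(1200\,nm)$.
\end{proof}

\section{Extension to Approximate Oracles}\label{sec:extensions}

\citet{torrico} observe that their method tolerates an approximate oracle. So does ours, again with the exact constant.

\begin{proposition}
Let Assumption~\ref{a:submod} hold, and suppose the oracle of Assumption~\ref{a:oracle} only guarantees a known fraction $\beta\in(0,1]$ of the maximum. Then Problem~\eqref{eq:problem} has a randomized $(1-e^{-\beta})$-approximation algorithm whose running time is polynomial in the input size and $1/\beta$.
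\end{proposition}

\begin{proof}
The oracle now provides values $\hat p_{ij}\in[\beta p_{ij},p_{ij}]$. Run Algorithm~\ref{alg:main} with $T=\lceil20nm/\beta^2\rceil$, threshold $\delta\hat p_{ij}$ and discount $1-\beta\delta$. A pair that is not new has $z^t_{ij}\ge\beta\delta z^\star_{ij}$, so the first two inequalities of~\eqref{eq:chain} still hold. The third holds with $\beta\z^\star$ in place of $\z^\star$. Therefore $\beta\delta D_t\le(1-\beta\delta)(D_{t-1}-D_t)+\beta\delta b_t+\delta\varepsilon_t$, which implies~\eqref{eq:recurrence} with $1-\beta\delta$ in place of $1-\delta$. The two error bounds are unchanged. Finally,
\[
(1-\beta\delta)^T\le e^{-\beta-\beta^2\delta/2}\le e^{-\beta}-\beta^2\delta/6
\qquad\text{and}\qquad 3nm\delta^2\le\beta^2\delta/6,
\]
so $\EE[D_T]\le e^{-\beta}\OPT$.
\end{proof}

\section{Conclusion}

The optimal guarantee for sequential two-sided assortment optimization follows from a greedy recurrence, once customers take turns and used pairs are discounted. We chose the number of samples to keep the proof short, and it is far too large for practice. It would be interesting to reach the exact constant with substantially fewer evaluations of the demand functions.

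\appendix
\section{Hardness}\label{app:hardness}

The matching hardness bound is a separate result of \citet{torrico}. We recall their reduction for completeness; Theorem~\ref{thm:main} does not depend on it.

In the submodular welfare problem, items are partitioned among agents so as to maximize total utility. Each agent $j$ has a monotone submodular utility $u_j$ with $u_j(\emptyset)=0$ that can be evaluated in polynomial time. \citet{khot} proved that, for every fixed $\gamma>0$, it is NP-hard to approximate this problem within $1-1/e+\gamma$.

Given such an instance, make the items customers and the agents suppliers. Let $\I_i$ consist of the singletons, with $\phi_i(j,\{j\})=1$. Put $R=1+\max_ju_j(\C)$, $r_j=R$ and $f_j=u_j/R$. This demand function arises when $j$ accepts each member of $C$ with probability $f_j(C)/|C|$. Both assumptions hold, feasible profiles are exactly the partitions of the items, and revenue equals welfare. So Problem~\eqref{eq:problem} has no polynomial-time $(1-1/e+\gamma)$-approximation unless $\mathrm{P}=\mathrm{NP}$. Keeping the best of independent runs shows that it has no randomized one unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

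\end{document}
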